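\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage[left=2cm,right=2cm,top=2.5cm,bottom=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\mR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ep}{\epsilon}
\newcommand{\tH}{\widetilde H}
\newcommand{\bth}{\bar\theta}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rank}{rank}

\begin{document}

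\title[Isolated faces and homological connectivity]{Isolated faces and homological connectivity of soft random Vietoris--Rips complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the clique complex of a soft random geometric graph. Its vertices form a Poisson process of intensity $n$ on a closed Riemannian manifold, and points at distance at most $r$ are joined independently with probability of order $p$. We show that if $p$ is below a constant, and otherwise depends arbitrarily on $n$, then isolated faces are the last obstruction to recovering the integral homology of the manifold. Fix $k\ge1$. With high probability, for all $r$ from a constant factor below the critical radius up to a fixed radius, the $k$th homology group is the direct sum of that of the manifold and one copy of $\mZ$ for each isolated $k$-face. This yields an explicit sharp threshold, a hitting time theorem and a Poisson limit, in every dimension and every degree. The restriction on $p$ cannot be dropped: in the usual Vietoris--Rips complex on the two-dimensional torus, spurious first homology is still present at radii where there are no isolated edges.
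\end{abstract}
\maketitle

\noindent\textit{Key words and phrases.} Random geometric complexes, soft random geometric graphs, homological connectivity, maximal faces, integer homology, hitting time, Poisson convergence.

\section{Introduction}

Let $\cM$ be a closed connected Riemannian manifold of dimension $d\ge2$ with distance $\rho$, and let $f:\cM\to(0,1]$ be continuous. Let $\cP_n$ be a Poisson point process with intensity measure $nf\,d\vol$. Fix a non-increasing function $g:[0,\infty)\to[0,1]$ with $g(1)>0$ and $g=0$ on $(1,\infty)$. Give the pairs of points independent labels $\xi_{xy}$, uniform on $(0,1)$, and join $x$ to $y$ when
\[
\xi_{xy}\le p\,g\big(\rho(x,y)/r\big).
\]
This is the soft random geometric graph $G_n(p,r)$. We call its clique complex $\cR_n(p,r)$ the \emph{soft random Vietoris--Rips complex}. The basic example is $g=\mathbf 1_{[0,1]}$. Then $\cR_n(1,r)$ is the usual Vietoris--Rips complex, and $\cR_n(p,r)$ is the complex one builds when each pairwise distance is observed only with probability $p$.

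Penrose proved that connectivity of a random geometric graph is decided by its isolated vertices, first for $p=1$ \cite{Pen97} and later for a wide class of soft graphs \cite{Pen16}. The $k$-dimensional analogue of an isolated vertex is an \emph{isolated $k$-face}, that is, a $k$-face lying in no $(k+1)$-face. Iyer and Yogeshwaran \cite{IY} proposed to study higher connectivity of random geometric complexes in two steps. One first locates the threshold at which isolated faces vanish, and then shows that nothing else obstructs connectivity. They took the first step for $p=1$ on the flat torus.

This article is about the second step, for homology. We carry it out with integer coefficients, on every closed manifold and in every degree, whenever $p$ is smaller than a constant. We also show that it fails in general for $p=1$. Section \ref{sec:lit} reviews earlier work and Section \ref{sec:preview} previews the results. The finer statements are in Section \ref{sec:main} and the proofs in Section \ref{sec:proofs}.

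\subsection{Homological connectivity and related literature}\label{sec:lit}

The link between isolated faces and homology was found in combinatorial models. For random complexes with a complete lower skeleton it is due to Linial, Meshulam and Wallach \cite{LM,MW} for finite coefficients. For integer coefficients it was established in \cite{HKP,LP,NP}. Kahle \cite{K14} proved that the $k$th rational homology of the Erd\H{o}s--R\'enyi clique complex vanishes at $np^{k+1}\sim(k/2+1)\log n$, where the isolated $k$-faces disappear. DeMarco, Hamm and Kahn \cite{DHK} treated $k=1$ with coefficients in $\mZ/2$.

Among geometric models, the \v Cech complex is well understood through Morse theory for the distance function. Following \cite{BW}, Bobrowski \cite{Bob} found its exact thresholds and described the last obstructions. These tools do not apply to clique complexes. For the Vietoris--Rips complex, Kahle \cite{K11} and M\"uller and Stehl\'ik \cite{MS} located the threshold up to a constant factor, and the survey \cite{BK} lists homological connectivity as open. For clique complexes of soft graphs there are central limit theorems at bounded average degree \cite{CT}. We know of no earlier sharp threshold for their homology in positive degree, with any coefficients. Garland's method, which underlies \cite{K14}, is not suited to the question. It concerns rational coefficients, and it proves that a group vanishes, whereas here the homology of $\cM$ must survive.

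\subsection{Preview: coarse-scale asymptotics}\label{sec:preview}

Fix $k\ge1$. All homology has integer coefficients. Define
\[
m_k=\inf\Big\{\int_{\mR^d}\prod_{i=0}^k g(|y-x_i|)\,dy\ :\ x_0,\dots,x_k\in\mR^d,\ \max_{i,j}|x_i-x_j|\le1\Big\},
\qquad m_*=m_k\min f,
\]
and
\[
\lambda(r)=nr^dp^{k+1},\qquad \Lambda_n=\log n+\binom{k+1}{2}\log\frac1p,\qquad \ep_k=\frac1{4(k+1)(k+2)}.
\]
Roughly, $m_*\lambda(r)$ is the least expected number of cofaces of a $k$-face, and $\Lambda_n$ is the logarithm of the number of $k$-faces.

\begin{theorem}\label{thm:coarse}
There is $p_0=p_0(\cM,f,g,k)>0$ with the following property. Let $p=p_n\le p_0$ satisfy $np^{k+1}/\log n\to\infty$, and let $0<\ep\le\ep_k$. Then
\[
\PP\big\{H_k(\cR_n(p,r_n))\cong H_k(\cM)\big\}\to
\begin{cases}
0&\text{if } m_*\lambda(r_n)=(1-\ep)\Lambda_n,\\
1&\text{if } m_*\lambda(r_n)=(1+\ep)\Lambda_n.
\end{cases}
\]
The same limits hold for the probability that there is no isolated $k$-face.
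\end{theorem}

The lower bound on $p$ says only that the critical radius tends to zero. Some upper bound on $p$ is necessary.

\begin{proposition}\label{prop:hard}
Let $\cM=\mR^2/\mZ^2$, $f=1$ and $g=\mathbf 1_{[0,1]}$, so that $m_1=2\pi/3-\sqrt3/2$. Fix $p\in[0.93,1]$ and a constant $c$ in the non-empty interval $(1/(p^2m_1),\,3/\pi)$. If $nr_n^2=c\log n$, then with probability tending to one $\cR_n(p,r_n)$ has no isolated edge, while $\rank H_1(\cR_n(p,r_n))\to\infty$ in probability.
\end{proposition}

\begin{remark}\leavevmode
\begin{itemize}
\item For $g=\mathbf 1_{[0,1]}$, the constant $m_k$ is the least volume of the intersection of $k+1$ unit balls whose centres are at mutual distance at most one. It equals $2^{-d}m_k^{\cR,\mathcal U}$ in the notation of \cite{IY}, where the connection distance is $2r$. So the constants of \cite{IY} do govern homology once the edges are thinned enough.
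\item For constant $p$ we have $\Lambda_n\sim\log n$, as in the geometric theorems. For $p=n^{-1/(k+1)+o(1)}$ we have $\Lambda_n\sim(k/2+1)\log n$, as in \cite{K14}. The theorem covers the whole range in between.
\item We do not optimise $p_0$, and we do not determine the threshold for $p_0<p\le1$. Proposition \ref{prop:hard} shows that it can then be strictly larger than the threshold for isolated faces.
\end{itemize}
\end{remark}

We now describe the proof. We set aside a few vertices and put them back one at a time. Each of them cones off its neighbourhood. We show that, in expectation, this removes a fixed proportion of the spurious homology that is left. The neighbourhood is split into a \emph{base}, which serves to complete every $k$-face to a cycle, and an independent remainder, which selects the faces to be coned. The existence of bases is a statement about homology of lower degree in convex sets, so we argue by induction on $k$. This alone loses a constant factor in the threshold. We recover it by showing that if each face has $K$ cofaces, then the rate of removal is larger by a factor of order $K$. The cofaces of a face need not lie near the new vertex, so this gain is obtained for the whole manifold at once.

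Several ingredients are borrowed. Following the dimension of homology under sprinkling, and bounding torsion by Hadamard's inequality, are ideas of Hoffman, Kahle and Paquette \cite{HKP}; see also \cite{LP}. Lemma \ref{lem:length} is an inequality of Shearer type. Lemma \ref{lem:base} is a link argument of the kind surveyed in \cite{HV}, and Lemma \ref{lem:cone} is the familiar cone construction, as in \cite{Gro}. The comparison map to $\cM$ is Hausmann's \cite{Hau}. The constant $1/\sqrt3$ behind Proposition \ref{prop:hard} is the Jung constant, used for Vietoris--Rips complexes in \cite{dSG}.

Natural further questions are the largest admissible $p_0$, connection functions with unbounded support, and homotopy groups.

\section{Main Results}\label{sec:main}

\subsection{Some notions from combinatorial topology}

Chain complexes are augmented, so that the empty set is a face of dimension $-1$. We write $C_j(X)$, $Z_j(X)$ and $\tH_j(X)$ for chains, cycles and reduced homology. A complex is \emph{$j$-acyclic} if $\tH_i(X)=0$ for all $i\le j$. Thus $(-1)$-acyclic means having a vertex, and for $j\le-2$ there is no condition. For a set $E$, the subcomplex $X[E]$ consists of the faces with all vertices in $E$.

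Let $X$ have its vertices in $M$, which is either $\cM$ or a small geodesically convex subset, and let the faces of $X$ have small diameter. Order the vertices and send each face to the singular simplex obtained by iterated geodesic coning. This defines a chain map $\phi$ from $X$ to the singular chains of $M$. The image of $\phi\sigma$ lies in every convex set containing $\sigma$. Since small balls are convex, it has the same diameter as $\sigma$.

A boundary has coefficient zero on each isolated face. So if $X$ has $J$ isolated $k$-faces, then $\phi$ and the coefficients on these faces define a homomorphism
\[
\Phi:\tH_k(X)\longrightarrow\tH_k(M)\oplus\mZ^J .
\]

\begin{definition}
The complex $X$ is \emph{$k$-standard} in $M$ if $\phi_*:\tH_j(X)\to\tH_j(M)$ is an isomorphism for every $j<k$, and $\Phi$ is an isomorphism.
\end{definition}

We write $J_{n,k}(r)$ for the number of isolated $k$-faces of $\cR_n(p,r)$.

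\subsection{Homology near and above the threshold}

The following is our main theorem.

\begin{theorem}\label{thm:main}
For every $k\ge1$ there are $C,p_0,r_0>0$, depending only on $\cM,f,g$ and $k$, such that the following holds for $p\le p_0$ with probability at least $1-Cn^{-1/(2k+2)}$. For all $r\le r_0$ with $m_*\lambda(r)\ge(1-\ep_k)\Lambda_n$ simultaneously, $\cR_n(p,r)$ is $k$-standard in $\cM$. In particular,
\[
H_j(\cR_n(p,r))\cong H_j(\cM)\quad(j<k),\qquad
H_k(\cR_n(p,r))\cong H_k(\cM)\oplus\mZ^{J_{n,k}(r)} .
\]
\end{theorem}

The range of radii begins where the expected number of isolated faces is still a power of $n$. Throughout this range, the torsion of $H_k$ is exactly that of the manifold. In the next two statements we decrease $p_0$ and $r_0$ if necessary.

\subsection{Monotonic vanishing and hitting times}

Neither homology nor the number of isolated faces is monotone in $r$. As in \cite{IY,Bob}, we therefore consider the last radii at which they are wrong:
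\[
R_n^{\rm hom}=\sup\{r\le r_0:H_k(\cR_n(p,r))\not\cong H_k(\cM)\},\qquad
R_n^{\rm iso}=\sup\{r\le r_0:J_{n,k}(r)\ge1\}.
\]

\begin{corollary}\label{cor:hit}
If $p\le p_0$ and $np^{k+1}/\log n\to\infty$, then $\PP\{R_n^{\rm hom}=R_n^{\rm iso}\}\to1$, and $m_*\lambda(R_n^{\rm hom})/\Lambda_n\to1$ in probability.
\end{corollary}

\subsection{Poisson convergence}

\begin{theorem}\label{thm:poisson}
Let $p\le p_0$, $r_n\to0$ and $m_*\lambda(r_n)\ge(1-\ep_k)\Lambda_n$. Put $\alpha_n=\EE J_{n,k}(r_n)$. Then
\[
\log\alpha_n=\Lambda_n-(m_*+o(1))\lambda(r_n),\qquad
\PP\{H_k(\cR_n(p,r_n))\cong H_k(\cM)\}=e^{-\alpha_n}+o(1).
\]
If $\alpha_n\to\alpha<\infty$, then $\rank H_k(\cR_n(p,r_n))-\rank H_k(\cM)$ converges in distribution to a Poisson variable with mean $\alpha$.
\end{theorem}

For example, take $\cM=\mR^d/\mZ^d$, $f=1$, $g=\mathbf 1_{[0,1]}$ and $k=1$. Let $\theta_d$ be the volume of the unit ball, and let $u(t)$ be the volume of the intersection of two unit balls with centres at distance $t$. Then $\alpha_n=\frac{n\lambda}{2p}\int_{|x|\le1}e^{-\lambda u(|x|)}dx$ with $\lambda=\lambda(r_n)$, and $u'(1)=-\theta_{d-1}(3/4)^{(d-1)/2}$. So if $r_n\to0$ and $m_1nr_n^dp^2=\log(n/p)+t$, Laplace's method gives
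\[
\PP\{H_1(\cR_n(p,r_n))\cong\mZ^d\}\to\exp\Big\{-\frac{d\,\theta_d}{2\theta_{d-1}}\Big(\frac43\Big)^{(d-1)/2}e^{-t}\Big\}.
\]

\section{Proofs}\label{sec:proofs}

The letters $C$ and $c$ denote positive constants that may change from line to line. A \emph{$t$-subset} of a finite set contains each element independently with probability $t$. We use the multivariate Mecke formula \cite[Theorem 4.4]{LastPen} freely.

\subsection{Algebraic lemmas}

A \emph{length} $\ell$ is either the rank, on finitely generated abelian groups, or $\log_2|\cdot|$, on finite abelian groups. A length is additive in short exact sequences. Hence it is monotone, and subadditive over sums of subgroups.

\begin{lemma}\label{lem:length}
Let $\Gamma$ be generated by $e_1,\dots,e_N$, and let $\Gamma'$ be a random subgroup with $\PP\{e_i\in\Gamma'\}\ge t$ for every $i$. Then $\EE\,\ell(\Gamma')\ge t\,\ell(\Gamma)$.
\end{lemma}

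\begin{proof}
Put $\Gamma_i=\langle e_1,\dots,e_i\rangle$. Then $\ell(\Gamma')=\sum_i\ell\big((\Gamma'\cap\Gamma_i)/(\Gamma'\cap\Gamma_{i-1})\big)$. When $e_i\in\Gamma'$, the $i$th term equals $\ell(\Gamma_i/\Gamma_{i-1})$. These last numbers sum to $\ell(\Gamma)$.
\end{proof}

Suppose that a clique complex $X'$ arises from $X$ by adding one vertex or one edge $\eta$, together with the cliques containing it. Then $H_i(X',X)\cong\tH_{i-|\eta|}(\mathrm{lk}_{X'}\eta)$. Therefore
\begin{equation}\label{eq:link}
\text{if $X$ is $j$-acyclic and $\mathrm{lk}_{X'}\eta$ is $(j-|\eta|)$-acyclic, then $X'$ is $j$-acyclic.}
\end{equation}

Let $G^-\subset G^+$ be graphs on a finite set $V$, and let $X^-$ be the clique complex of $G^-$. For $\eta\subset V$, let $N^\pm(\eta)$ be the set of vertices adjacent in $G^\pm$ to every vertex of $\eta$. We call $B\subset V$ a \emph{$j$-base of $V$} if $X^-[B\cap N^-(\eta)]$ is $(j-|\eta|)$-acyclic for every clique $\eta\subset V$ of $G^+$, including $\eta=\emptyset$.

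\begin{lemma}\label{lem:base}
Let $B$ be a $j$-base of $V$ and $B\subset Z\subset V$. Then the clique complex of every graph between $G^-[Z]$ and $G^+[Z]$ is $j$-acyclic. Moreover, $Z$ is a $j$-base of $V$.
\end{lemma}

\begin{proof}
For each clique $\eta$ of $G^+$, the definition shows that $B\cap N^-(\eta)$ is a $(j-|\eta|)$-base of $N^+(\eta)$. We prove the first claim by induction on $j$; it is vacuous for $j\le-2$. Start from $X^-[B]$, which is $j$-acyclic. Add the vertices of $Z\setminus B$ one at a time, with their edges in $G^-$. Then add the remaining edges one at a time. When a vertex or edge $\eta$ is added, its link is the clique complex of a graph between $G^-[Z']$ and $G^+[Z']$, where $B\cap N^-(\eta)\subset Z'\subset N^+(\eta)$. This link is $(j-|\eta|)$-acyclic by induction, so \eqref{eq:link} applies. The second claim follows by applying the first to $Z\cap N^-(\eta)\subset N^+(\eta)$.
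\end{proof}

\begin{lemma}\label{lem:cone}
Let $k\ge0$, let $B$ be a $(k-1)$-base of $V$, and let $X$ be the clique complex of a graph between $G^-$ and $G^+$.
\begin{enumerate}
\item For each $k$-face $\sigma$ there is $z^B_\sigma\in Z_k(X[B\cup\sigma])$ such that all faces of $z^B_\sigma-\sigma$ meet $B$, and such that every $k$-cycle $\sum t_\sigma\sigma$ equals $\sum t_\sigma z^B_\sigma$.
\item Every subcomplex containing the $(k-1)$-skeleton of $X$ and all $k$-faces that meet $B$ is $(k-1)$-acyclic.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:base}, each $X[B\cup\tau]$ is $(k-1)$-acyclic. So, by induction on $|\tau|$, we can choose for every face $\tau$ with $|\tau|\le k$ a chain $\chi\tau\in C_{|\tau|}(X[B\cup\tau])$ with $\partial\chi\tau=\tau-\chi\partial\tau$. Extend $\chi$ linearly. When $|\tau|=k$, every face of $\chi\tau$ has $k+1$ vertices and so meets $B$. Now $z_\sigma^B=\sigma-\chi\partial\sigma$ satisfies (1). For (2), a cycle $z$ of degree at most $k-1$ equals $\partial\chi z$.
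\end{proof}

\subsection{Domains}\label{sec:domains}

Let $\cM_r$ be $\cM$ with all distances divided by $r$. We still write $\rho$ for its distance, $|\cdot|$ for its volume, and $D(x,t)$ for its closed balls. Given $0<\delta\le10^{-3}$, we take $r$ so small that balls of radius at most $10$ are strongly convex, and that the exponential maps are $(1+\delta)$-bi-Lipschitz on them. Let $\bth=\bth(d)$ bound the volume of a ball of radius one.

A \emph{domain} is a pair $(M,\mu)$. The set $M$ is either $\cM_r$, or a compact convex subset of diameter at most $2$, in which case the domain is \emph{small}. The measure $\mu$ lives on $M$, has density at most one, and has total mass $\|\mu\|$. The domain is \emph{$v$-regular} if $|M|\ge v$ and the density is at least $v$ on $M$. For a tuple $\eta$ of points of $M$, put
\[
M_\eta=M\cap\bigcap_{x\in\eta}D(x,1),\qquad \mu_\eta=\prod_{x\in\eta}g(\rho(\cdot,x))\,\mu .
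\]
Let $m_j(\mu)$ be the infimum of $\|\mu_\sigma\|$ over $(j+1)$-tuples $\sigma$ in $M$ of diameter at most one. In particular $m_{-1}(\mu)=\|\mu\|$. We need four geometric facts.

\smallskip
(G1) \emph{A compact subset of $M$ of diameter $t\le2$ lies in $D(o,0.87t)$ for some $o\in M$.} Take for $o$ the midpoint of a diametral pair. In normal coordinates at $o$, the parallelogram law bounds the squared distance to $o$ by $(1+\delta)^2t^2-t^2/4$.

(G2) \emph{In a $v$-regular domain, $\mu(D(x,t))\ge c(d,v)t^d$ for $x\in M$ and $t\le1$.} Indeed, a small domain is star-shaped in normal coordinates at $x$.

(G3) \emph{For $t\le1$, moving $x$ by a distance at most $t$, or replacing $g$ by $g(\cdot+t)$, changes $g(\rho(\cdot,x))$ by at most $C(d)t$ in $L^1$.} This is clear for indicators of balls of radius at most one, and $g(\rho(\cdot,x))$ is a mixture of these.

(G4) \emph{A $(j+1)$-tuple $\sigma$ in $M$ of diameter at most $1+\delta$ has $\|\mu_\sigma\|\ge m_j(\mu)-C(d,j)\delta$.} Contract $\sigma$ by the factor $(1+\delta)^{-3}$ in normal coordinates at one of its points, and use (G3).

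\smallskip
Let $T$ be a maximal subset of $M$ with pairwise distances greater than $\delta$. For $x\in T$ put
\[
M^x=M\cap D(x,1-\delta),\qquad \mu^x=g(\rho(\cdot,x)+\delta)\,\mu .
\]
For a non-empty $T'\subset T$ of diameter at most $1+3\delta$, let $E(T')$ be the intersection of $M$ with all balls of radius $0.9$ that contain the $\delta$-neighbourhood of $T'$. Let $\cE$ be the family of these sets. The set $E(T')$ is convex and increases with $T'$. By (G1), each $E\in\cE$ lies in some $M^x$. In a $v$-regular domain, $T$ and $\cE$ have at most $C(d,v,\delta)|M|$ elements.

Suppose that $(M,\mu)$ is $v$-regular. By (G1) and (G2), the pairs $(M^x,\mu^x)$ and $(E,\mu|_E)$ are small $v'$-regular domains. So is $(M_\eta,\mu_\eta)$ for a non-empty $\eta$ of diameter at most $1+\delta$. Here $v'>0$ depends only on $d,g,v,\delta$ and $|\eta|$. For the same reason, $m_j(\mu)\ge c(d,g,v,j)$.

Fix $k\ge0$. For a complex $Z$ with vertices in $M$ and faces of diameter at most $1+\delta$, put
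\[
L(Z)=\{z\in Z_k(Z):\phi z\text{ is a boundary in }M\}.
\]
This group contains all boundaries, and all cycles whose vertices lie in a convex subset of $M$ of diameter at most $2$.

\begin{lemma}\label{lem:local}
Suppose that $Z[E]$ is $(k-1)$-acyclic for every $E\in\cE$. Then $\phi_*:\tH_j(Z)\to\tH_j(M)$ is bijective for $j<k$ and surjective for $j=k$. Moreover $L(Z)=\sum_{E\in\cE}Z_k(Z[E])$.
\end{lemma}

\begin{proof}
Let $\cS$ be generated by the singular simplices of $M$ whose image has diameter at most $1+\delta$. Its inclusion into the singular chain complex is an isomorphism on homology \cite[Proposition 2.21]{Hat}. For such a simplex $\Delta$, let $E_\Delta=E(T')$, where $T'$ is the set of points of $T$ within distance $\delta$ of its image. Then $E_\Delta$ contains the image of $\Delta$, and it contains $E_{\Delta'}$ for each face $\Delta'$ of $\Delta$.

By hypothesis we can construct, degree by degree, a chain map $\psi$ from $\cS$ to the chains of $Z$, in degrees at most $k$, with $\psi\Delta$ supported in $Z[E_\Delta]$. Both $\phi\psi\Delta$ and $\Delta$ lie in the contractible set $E_\Delta$. By the acyclic carrier argument, $\phi\psi$ is chain homotopic to the inclusion in these degrees. This gives surjectivity for $j\le k$.

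In the same way, for faces $\sigma$ of $Z$ of dimension $0,\dots,k-1$, choose chains $h\sigma$ in $Z[E_{\phi\sigma}]$ with $\partial h\sigma=\sigma-\psi\phi\sigma-h\partial\sigma$, where $h\emptyset=0$. For a $k$-face $\sigma$, the chain $y_\sigma=\sigma-\psi\phi\sigma-h\partial\sigma$ is then a cycle of $Z[E_{\phi\sigma}]$.

Let $z=\sum t_\sigma\sigma$ be a $j$-cycle with $\phi z$ a boundary, and write $\phi z=\partial\sum t'_\Delta\Delta$ in $\cS$. If $j<k$, then $z=\partial(hz+\sum t'_\Delta\psi\Delta)$. If $j=k$, then $z=\sum t_\sigma y_\sigma+\sum t'_\Delta\psi\partial\Delta$, and $\psi\partial\Delta$ is a cycle of $Z[E_\Delta]$.
\end{proof}

\subsection{The main estimate}

Given a domain $(M,\mu)$ and $\nu>0$, let $\cP$ be a Poisson process with intensity measure $\nu\mu$ and independent uniform labels. Let $G_s$ be the graph in which $x$ and $y$ are adjacent when $\xi_{xy}\le p\,g(\rho(x,y)/s)$, and let $X_s$ be its clique complex.

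\begin{proposition}\label{prop:main}
Let $k\ge0$ and $v,\ep\in(0,1)$. There are $\delta,p_0,r_0,C>0$ such that the following holds for all $r\le r_0$, $p\le p_0$, $\nu>0$ and all $v$-regular domains. Put
\[
\lambda=\nu p^{k+1},\qquad \zeta=p^{-\binom{k+2}2}\exp\{-(m_k(\mu)-\ep)\lambda\}.
\]
\begin{enumerate}
\item[(a)] $\PP\{X_s\text{ is not $k$-standard in $M$ for some }s\in[1,1+\delta]\}\le C|M|\,p^{\min(k,1)}\zeta^2$.
\item[(b)] If the domain is small, then $\PP\{X_1\text{ is not $k$-acyclic}\}\le C\zeta$.
\end{enumerate}
\end{proposition}

\begin{proof}
Statement (b) also holds for $k=-1$, where the probability is $e^{-\nu\|\mu\|}$. We assume (b) in all degrees below $k$, for all $v$ and $\ep$, and prove (a) and (b) in degree $k$.

The constants are chosen in this order: $\delta$ and $\gamma$ small in terms of $d,k,\ep$; then $A$ large in terms of $d,k$; then an integer $K\ge4(k+1)$ large; then $\kappa\le1/4$ small; and finally $p_0$ and $r_0$. Put $b=\lfloor\kappa/p\rfloor$. We require $p_0\le\min(\gamma,1/K)$ and $b\ge2(k+1)$. Write $m=m_k(\mu)\le\bth$ and $\Pi=|M|p^{\min(k,1)}\zeta^2$.

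We have $\Pi\ge ve^{-2\bth\lambda}$ and $\zeta\ge e^{-\bth\lambda}$, so both claims are trivial if $\lambda<1$. Assume $\lambda\ge1$, and put $a_i=\nu^ip^{\binom i2}$. Then
\begin{equation}\label{eq:a}
a_0=1,\qquad a_{i+1}\ge a_i/p\quad(0\le i\le k),\qquad a_{k+1}=\lambda^{k+1}p^{-\binom{k+2}2}.
\end{equation}
In a small domain, the expected number of isolated $k$-faces of $X_1$ is at most $Ca_{k+1}e^{-m\lambda}\le C\zeta$. Since $M$ is contractible and $\min(1,\zeta^2)\le\zeta$, (b) follows from (a).

To prove (a) we may assume $\Pi\le1$. This implies $|M|/p\le e^{2\bth\lambda}$. So we can fix $A$ such that
\begin{equation}\label{eq:A}
(\lambda|M|/p)^{(k+3)^2}e^{-A\lambda}\le C\Pi .
\end{equation}

\medskip
\noindent\emph{Step 1: good configurations.}
Put $G^-=G_1$ and $G^+=G_{1+\delta}$. From now on, `base' means $(k-1)$-base for this pair. Colour the points independently with colours $0,1,\dots,k+2$, giving each non-zero colour probability $\gamma$. Let $U$ be the set of points of colour $0$, let $W_i$ be the set of points of colour $i\ge1$, and put $V_i=\cP\setminus W_i$.

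A clique $\sigma$ of $G^+$ with $k+1$ vertices is a \emph{weak face} if $|U\cap N^-(\sigma)|<K$. Let $V$ be $\cP$ or one of the $V_i$. Let $F$ be the set of vertices of the weak faces contained in $V$. We use two kinds of auxiliary random sets:
\begin{itemize}
\item $S_0$ is a $(1/K)$-subset of $U$;
\item for $x\in T$, the set $B^x$ contains each $y\in U\cap M^x$ independently with probability $(1-\gamma)p_y^x$, where $p_y^x=p\,g(\rho(y,x)+\delta)$.
\end{itemize}
We call $V$ \emph{good} if the following conditions hold. The probabilities in (E3) and (E4) refer only to the auxiliary sets.
\begin{enumerate}
\item[(E1)] No two distinct weak faces in $V$ have $k$ common vertices and a union of diameter at most $3$.
\item[(E2)] $|F\cap M^x|\le b$ for every $x\in T$.
\item[(E3)] For every $x\in T$, the set $B^x$ is a base of $V\cap M^x$ with probability at least $3/4$.
\item[(E4)] With probability at least $1/2$, for every $E\in\cE$ the set $S_0$ contains $b+1$ disjoint bases of $V\cap E$.
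\end{enumerate}
Whether $V_i$ is good depends only on the positions, colours and labels within $V_i$. If $\cP$ is good, then so is every $V_i$.

\medskip
\noindent\emph{Step 2: $\cP$ is good except with probability $C\Pi$.}
Consider ordered pairs of cliques of $G^+$ of sizes $i_1,i_2\le k+1$, with $i$ common vertices, inside a given ball of radius $4$. By the Mecke formula, their expected number is at most $Ca_{i_1}a_{i_2}/a_i$.

Fix two distinct $(k+1)$-sets $\sigma,\sigma'$, each of diameter at most $1+\delta$. Count the other points of $U$ that lie in $N^-(\sigma)\cup N^-(\sigma')$. This number is Poisson, and is independent of the labels inside $\sigma\cup\sigma'$. Its mean is at most $2\bth\lambda$. By (G4) and the choice of $\delta,\gamma,p_0$, its mean is at least
\[
(1-(k+2)\gamma)\,\lambda\,\big(\|\mu_\sigma\|+\|\mu_{\sigma'}\|-p\bth\big)\ge(2m-\ep)\lambda .
\]
So it is less than $2K$ with probability at most $C\lambda^{2K}e^{-(2m-\ep)\lambda}$. Hence the expected number of ordered pairs of distinct weak faces in $D(x,4)$ with $i$ common vertices is at most $C\zeta^2/a_i$.

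Taking $i=k$ and summing over $x\in T$ shows that (E1) fails with probability at most $C\Pi$. If (E2) fails at $x$, then $D(x,4)$ contains more than $b/(k+1)$ weak faces, and so at least $cb^2$ pairs of them. By Markov's inequality this has probability at most $Cp^2\zeta^2$ for each $x$.

For (E3), take two conditionally independent copies of $B^x$. By Markov's inequality, the probability that (E3) fails at $x$ is at most $16$ times the probability that neither copy is a base. Delete their common points and thin them further. Since $p\le\gamma$, we obtain disjoint subsets $B_1,B_2$ that are independent Poisson processes with intensity measure $(1-(k+4)\gamma)\nu p\,\mu^x$. By Lemma \ref{lem:base}, a subset of a non-base is a non-base. So it suffices to bound the probability that neither $B_1$ nor $B_2$ is a base of $\cP\cap M^x$.

On that event there are cliques $\eta_1,\eta_2\subset M^x$ of $G^+$ such that $X^-[B_l\cap N^-(\eta_l)]$ is not $(k-1-|\eta_l|)$-acyclic, for $l=1,2$. Put $\omega=\eta_1\cup\eta_2$. If a point $y\in\omega$ is a vertex of the $l$th complex, then by \eqref{eq:link} this failure persists either after deleting $y$ from $B_l$, or after adding $y$ to $\eta_l$. Neither operation changes $\omega$. Treating the points of $\omega$ in turn, we may assume that
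\begin{equation}\label{eq:witness}
X^-[(B_l\setminus\omega)\cap N^-(\eta_l)]\text{ is not $(k-1-|\eta_l|)$-acyclic},\qquad l=1,2 .
\end{equation}
In particular $|\eta_l|\le k$.

Apply the Mecke formula to the points of $\omega$. Given their positions, the two events in \eqref{eq:witness} are independent of each other and of the labels inside $\omega$. If $|\eta_l|=i$, the vertex set in \eqref{eq:witness} is a Poisson process with intensity measure $(1-(k+4)\gamma)\nu p^{i+1}(\mu^x)_{\eta_l}$. Adjoining $x$ and $\eta_l$ to a $(k-i)$-tuple of diameter at most one in $(M^x)_{\eta_l}$ gives a $(k+1)$-tuple of diameter at most $1+\delta$. So (G3) and (G4) give
\[
m_{k-1-i}\big((\mu^x)_{\eta_l}\big)\ge m-C(d,k)\delta .
\]
By (b) in degree $k-1-i$, applied with $\ep/4$, the $l$th event has probability at most $Cp^{-\binom{k+1-i}2}e^{-(m-\ep/2)\lambda}$. Also, for $i\le k$,
\begin{equation}\label{eq:count}
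a_i\,p^{-\binom{k+1-i}2}=\lambda^i\,p^{-i-\binom{k+1}2}\le\lambda^k\,p^{1-\binom{k+2}2}.
\end{equation}
Summing over the pairs $\eta_1,\eta_2$, we find that (E3) fails at $x$ with probability at most $Cp^2\zeta^2$.

For (E4), split $S_0$ uniformly at random into $b+1$ classes. Each class is a Poisson process with intensity measure $\nu'\mu$, where $\nu'\ge\nu p/(4K\kappa)$. For $E\in\cE$ and a clique $\eta\subset E$ of $G^+$ of size $i\le k$, we have $m_{k-1-i}((\mu|_E)_\eta)\ge2c_1$. Here $c_1\in(0,1)$ depends only on $d,k,g,v,\delta$. Use the Mecke formula, (b) with $c_1$ in place of $\ep$, and \eqref{eq:count}. They show that the part of a given class lying in $E$ fails to be a base of $\cP\cap E$ with probability at most
\[
C\lambda^kp^{-\binom{k+2}2}\exp\{-c_1\lambda/(4K\kappa)\}.
\]
Choose $\kappa$ so that $c_1/(4K\kappa)\ge A$, and sum over the classes and over $E$. By Markov's inequality and \eqref{eq:A}, (E4) fails with probability at most $C\Pi$. Summing the bounds for (E2) and (E3) over $x\in T$ completes this step.

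\medskip
\noindent\emph{Step 3: the effect of one new vertex.}
Let $Y_s$ be the $(k+1)$-skeleton of $X_s$, with the weak faces and the $(k+1)$-faces containing them removed. Fix $i\ge1$, a good configuration on $V=V_i$, and $s\in[1,1+\delta]$. Write $Y=Y_s[V]$.

Every $k$-face $\sigma$ of $Y$ has at least $K-k-1$ points $u\in U$ with $\sigma\cup\{u\}\in Y$. Indeed, $U\cap N^-(\sigma)$ has at least $K$ points. By (E1), for each $y\in\sigma$ at most one of these points $u$ makes $(\sigma\setminus\{y\})\cup\{u\}$ weak.

Let $\pi:L(Y)\to\Gamma$ be a surjective homomorphism vanishing on $\partial C_{k+1}(Y)$, and let $\ell$ be a length defined on $\Gamma$. Let $w$ be a new point with law $\mu/\|\mu\|$ and fresh labels, and let $N_w\subset V$ be its neighbourhood in $G^-$. Since $N_w\subset M\cap D(w,1)$, we have $Z_k(Y[N_w])\subset L(Y)$. Put $\Gamma_w=\pi Z_k(Y[N_w])$. We claim that
\begin{equation}\label{eq:gain}
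\EE\,\ell(\Gamma_w)\ge\frac{c_0Kp^{k+1}}{\|\mu\|}\,\ell(\Gamma),
\end{equation}
where $c_0>0$ depends only on $d,k,g,v,\delta,\gamma$. In particular $c_0$ does not depend on $K$.

For $S\subset V$, let $Y^S$ consist of the $(k-1)$-skeleton of $Y$ and the $k$-faces of $Y$ that meet $S$. Define
\[
\Gamma^S=\pi L(Y^S),\qquad \Gamma^{S,x}=\pi Z_k(Y^S[M^x])\quad(x\in T).
\]
From now on $S=S_0\cup S_1$, where $S_1$ is an independent copy of $S_0$. We first show that
\begin{equation}\label{eq:spread}
\sum_{x\in T}\EE\,\ell(\Gamma^{S,x})\ge\tfrac14\,\ell(\Gamma).
\end{equation}

Condition on a set $S_0$ as in (E4). For each $E\in\cE$, one of the $b+1$ bases avoids $F$, by (E2). No $k$-face meeting this base is weak. By Lemma \ref{lem:cone}(2), the complexes $Y^{S_0}[E]$ and $Y^S[E]$ are $(k-1)$-acyclic.

Each $k$-face $\sigma$ of $Y$ lies in some $E\in\cE$. Filling $\partial\sigma$ in $Y^{S_0}[E]$ gives a cycle $z_\sigma\in L(Y)$ with $z_\sigma-\sigma\in C_k(Y^{S_0})$. If $z=\sum t_\sigma\sigma\in L(Y)$, then $z-\sum t_\sigma z_\sigma\in L(Y^{S_0})$. So the elements $\pi z_\sigma$ generate $\Gamma/\Gamma^{S_0}$.

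Suppose that $\sigma\cup\{u\}\in Y$ for some $u\in S_1\setminus\sigma$. For one choice of sign, $z_\sigma\pm\partial(\sigma\cup\{u\})$ lies in $L(Y^S)$, and so $\pi z_\sigma\in\Gamma^S$. Such a point $u$ exists with probability at least $1-(1-1/K)^{K-k-1}\ge1/2$. Lemma \ref{lem:length}, applied to $\Gamma^S/\Gamma^{S_0}\subset\Gamma/\Gamma^{S_0}$, gives
\[
\EE[\ell(\Gamma^S)\mid S_0]\ge\ell(\Gamma^{S_0})+\tfrac12\ell(\Gamma/\Gamma^{S_0})\ge\tfrac12\ell(\Gamma).
\]
By Lemma \ref{lem:local} for $Y^S$, we have $\Gamma^S=\sum_x\Gamma^{S,x}$. Since $S_0$ is as in (E4) with probability at least $1/2$, \eqref{eq:spread} follows.

Now fix $x\in T$ and a position $w\in D(x,\delta/2)$. Put $q=\gamma p\,g(1)/3$, so that $Kq\le1$. Let $B=B^x$, let $N'$ be a $q$-subset of $V\cap M^x$, and let $N''$ be a $Kq$-subset of $S\cap M^x$, all using fresh randomness. Averaging over $S$ as well, the points $y\in V\cap M^x$ belong to $B\cup N'\cup N''$ independently, with probability at most
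\[
(1-\gamma)p_y^x+q+\frac2K\,Kq\le p_y^x\le p\,g(\rho(y,w)).
\]
We may therefore couple these sets with $N_w$ so that $B\cup N'\cup N''\subset N_w$.

By (E2) and (E3), $B$ is a base of $V\cap M^x$ avoiding $F$ with probability at least $3/4-bp\ge1/2$. Condition on such a $B$ and on $S$, which is independent of $B$. For $k$-faces $\sigma$ of $Y[M^x]$, Lemma \ref{lem:cone}(1) gives cycles $z_\sigma^B\in Z_k(Y[B\cup\sigma])$. Let $\Gamma'$ be generated by the elements $\pi z^B_\sigma$ for which $\sigma$ meets $S$. By the same lemma, $\Gamma'\supset\Gamma^{S,x}$. A face $\sigma$ meeting $S$ lies in $N'\cup N''$ with probability at least $Kq\cdot q^k$, and then $\pi z^B_\sigma\in\Gamma_w$. Apply Lemma \ref{lem:length} to $\Gamma_w\cap\Gamma'\subset\Gamma'$, and average over $B$ and $S$. For this position of $w$ we obtain
\[
\EE\,\ell(\Gamma_w)\ge\tfrac12Kq^{k+1}\,\EE\,\ell(\Gamma^{S,x}).
\]
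The balls $D(x,\delta/2)$, $x\in T$, are disjoint, and each has $\mu$-measure at least $c\delta^d$ by (G2). Integrating over $w$ and using \eqref{eq:spread} proves \eqref{eq:gain}.

\medskip
\noindent\emph{Step 4: sprinkling.}
Keep the setting of Step 3, and choose $K$ so that $c_0K\gamma/2\ge A$. Split $W_i$ into two independent Poisson processes $W'$ and $W''$ of equal intensity. Each consists of a Poisson number of independent points of law $\mu/\|\mu\|$, with mean $\gamma\nu\|\mu\|/2$. Their positions and their labels to $V$ are independent of the configuration on $V$.

Start with any group $\Gamma$ as in Step 3. Go through the points $w$ of one of these processes, each time replacing $\Gamma$ by $\Gamma/\Gamma_w$. By \eqref{eq:gain} and the generating function of the Poisson law, the expected final length is at most
\[
e^{-c_0K\gamma\lambda/2}\,\ell(\Gamma)\le e^{-A\lambda}\,\ell(\Gamma).
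\]

First do this with $W'$, with $\ell$ the rank, and with $\Gamma=L(Y)/\partial C_{k+1}(Y)$. The rank of $\Gamma$ is at most $|V|^{k+1}$. So the resulting group $\Gamma_1$ is finite except with probability $|V|^{k+1}e^{-A\lambda}$.

Let $Y'$ be the union of $Y$ and the cones $w*Y[N_w]$ for $w\in W'$. A chain of $Y$ bounds in $Y'$ exactly when it lies in $\partial C_{k+1}(Y)+\sum_{w\in W'}Z_k(Y[N_w])$. Thus $\Gamma_1$ embeds in the cokernel of $\partial:C_{k+1}(Y')\to C_k(Y')$. The order of the torsion subgroup of this cokernel divides each non-zero minor of maximal size. The columns of $\partial$ have norm $\sqrt{k+2}$. So when $\Gamma_1$ is finite, Hadamard's inequality gives $\log_2|\Gamma_1|\le(k+2)|V\cup W'|^{k+1}$.

Now repeat the procedure with $W''$, with $\Gamma_1$, and with $\ell=\log_2|\cdot|$. The resulting group is trivial except with probability $(k+2)|V\cup W'|^{k+1}e^{-A\lambda}$. When it is trivial, every cycle in $L(Y)$ bounds in $X_s$, because all the cones lie in $X_s$.

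As $s$ varies, $G_s[V]$ takes at most $1+|V|^2$ values. The cone edges come from $G^-$ and do not depend on $s$. Take a union bound over these values and over $i$. Outside an event of probability at most
\[
C\,\EE(1+|\cP|)^{k+3}e^{-A\lambda}\le C(\nu|M|)^{k+3}e^{-A\lambda}\le C\Pi,
\]
we obtain the following:
\begin{equation}\label{eq:killed}
\text{if $V_i$ is good and $s\in[1,1+\delta]$, then every cycle in $L(Y_s[V_i])$ bounds in $X_s$.}
\end{equation}

\medskip
\noindent\emph{Step 5: conclusion.}
Assume that $\cP$ is good and that \eqref{eq:killed} holds for every $i$. Fix $s\in[1,1+\delta]$. By (E2) and (E4), each $E\in\cE$ has a base $B\subset U$ of $\cP\cap E$ that meets no weak face. So $X_s[E]$ and $Y_s[E]$ are $(k-1)$-acyclic. By Lemma \ref{lem:local}, $\phi_*$ is an isomorphism on $\tH_j(X_s)$ for $j<k$, the cycles of $Y_s$ map onto $\tH_k(M)$, and $L(Y_s)=\sum_EZ_k(Y_s[E])$.

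By Lemma \ref{lem:cone}(1), each $k$-cycle of $Y_s[E]$ is a combination of cycles $z^B_\sigma\in Z_k(Y_s[B\cup\sigma])$. The $k+1$ vertices of $\sigma$ miss one of the $k+2$ sets $W_i$, and so $z_\sigma^B\in L(Y_s[V_i])$. By \eqref{eq:killed}, every cycle in $L(Y_s)$ therefore bounds in $X_s$.

Every isolated $k$-face of $X_s$ is weak. Hence $\Phi$ maps the cycles of $Y_s$ onto $\tH_k(M)\oplus0$. For an isolated face $\sigma\subset E$, the cycle $z^B_\sigma$ lies in $E$, has coefficient one on $\sigma$, and contains no other weak face. So $\Phi$ is surjective.

Finally, let $z$ represent a class in the kernel of $\Phi$. Each weak face $\sigma$ occurring in $z$ is not isolated, so it lies in a $(k+1)$-face. By (E1), that face has no other weak facet. Subtracting a multiple of its boundary removes $\sigma$ from $z$ and changes no other weak coefficient. In this way $z$ is homologous to an element of $L(Y_s)$, which bounds. So $\Phi$ is injective, and $X_s$ is $k$-standard.
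\end{proof}

\subsection{Proofs of results in Section \ref{sec:main}}

We apply Proposition \ref{prop:main} with $M=\cM_r$, $\mu=f\vol$ and $\nu=nr^d$. Then $\lambda=\lambda(r)$, $X_s=\cR_n(p,sr)$ and $|M|=r^{-d}\vol(\cM)$. Also
\begin{equation}\label{eq:faces}
|M|\,a_{k+1}=\vol(\cM)\,\lambda^ke^{\Lambda_n}.
\end{equation}
As $r\to0$, the normal charts tend to isometries and $f$ becomes nearly constant on them. With (G3) and (G4), this gives $m_k(\mu)\to m_*$. It also shows that for each $\ep>0$ and all small $r$, the $(k+1)$-tuples $\sigma$ of diameter at most one with $\|\mu_\sigma\|\le m_*+\ep$ have measure at least $c(\ep)|M|$. To see this, take small perturbations of a slightly contracted near-minimiser for $m_k$, placed where $f$ is close to its minimum.

\medskip
\noindent\textbf{Proof of Theorem \ref{thm:main}.}
We may assume that $n$ is large, that $r_0\le1$, and that the range of radii is non-empty. Then $np^{k+1}\ge1$, and so $\Lambda_n\le(1+k/2)\log n$. Take $\ep=\ep_km_*/2$ in Proposition \ref{prop:main}, and take $r_0$ so small that $m_k(\mu)\ge m_*-\ep$ for $r\le r_0$.

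Let $r$ be in the range, so that $\lambda\ge1$. Since $r^{-d}=np^{k+1}/\lambda$, the conclusion fails somewhere in $[r,(1+\delta)r]$ with probability at most
\[
Cn\,p^{-k(k+2)}e^{-2(1-\ep_k)m_*\lambda}
=C\,\frac{p^{-k}}{n}\,e^{2\Lambda_n-2(1-\ep_k)m_*\lambda}
\le Cn^{-1/(k+1)}e^{2\Lambda_n-2(1-\ep_k)m_*\lambda}.
\]
At the smallest radius in the range, the last exponent is at most $4\ep_k\Lambda_n\le\frac{1}{2k+2}\log n$. Cover the range by consecutive intervals of ratio $1+\delta$. The corresponding values of $\lambda$ grow geometrically, so the sum of the bounds is at most a constant times the first. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{thm:poisson}.}
Write $J=J_{n,k}(r_n)$ and $\lambda=\lambda(r_n)$, and note that $\lambda\to\infty$. The Mecke formula gives
\[
\alpha_n=\frac{a_{k+1}}{(k+1)!}\int_{M^{k+1}}\prod_{i<j}g(\rho(x_i,x_j))\,e^{-\lambda\|\mu_\sigma\|}\,\mu^{k+1}(d\sigma),\qquad\sigma=(x_0,\dots,x_k).
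\]
By the remarks above,
\begin{equation}\label{eq:alpha}
\alpha_n=|M|\,a_{k+1}e^{-(m_*+o(1))\lambda}=e^{\Lambda_n-(m_*+o(1))\lambda}.
\end{equation}
By Theorem \ref{thm:main}, it remains to prove two statements: $J$ is asymptotically Poisson if $\alpha_n$ converges, and $\PP\{J=0\}\to0$ if $\alpha_n\to\infty$. We may pass to subsequences.

If $m_*\lambda\ge2\Lambda_n$, then $\alpha_n\to0$ and there is nothing to prove. Otherwise \eqref{eq:a} and \eqref{eq:faces} give $\lambda\le C_1\log(|M|/p)$ for large $n$, with $C_1=C_1(k,m_*)$.

Consider $t$ distinct $k$-faces $\sigma_1,\dots,\sigma_t$. By the Bonferroni inequalities, the probability that no further point is adjacent to all vertices of one of them equals
\begin{equation}\label{eq:void}
\exp\Big\{-\lambda\sum_l\|\mu_{\sigma_l}\|+u\Big\},\qquad\text{where } 0\le u\le\binom t2\bth p\lambda .
\end{equation}

\emph{Case 1: $|M|\ge1/p$.} Then $\lambda\le2C_1\log|M|$. By \eqref{eq:alpha} and \eqref{eq:void}, the expected number of ordered pairs of distinct isolated faces lying in a common ball of radius $6$ is at most
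\[
C|M|a_{k+1}^2e^{-(2m_*-\bth p-o(1))\lambda}=\alpha_n^2|M|^{-1}e^{(\bth p+o(1))\lambda}\le\alpha_n^2|M|^{-1/2},
\]
provided $4C_1\bth p_0<1$ and $n$ is large. Partition $M$ into the Voronoi cells of a net, so that there are $O(|M|)$ cells of diameter at most one. Assign each isolated face to the first cell containing one of its vertices. Let $I_a$ indicate that cell $a$ receives a face. The count in a cell is independent of the family of counts in cells at distance more than $2$. Hence $\operatorname{Var}J\le\alpha_n+o(\alpha_n^2)$, which settles the case $\alpha_n\to\infty$.

By \cite[Theorem 1]{AGG}, the total variation distance between $\sum I_a$ and the Poisson law with the same mean is at most
\[
2\sum_{a,a'}\EE I_a\,\EE I_{a'}+2\sum_{a\ne a'}\EE I_aI_{a'},
\]
where both sums run over cells within distance $2$ of each other. Both sums, and also $\EE(J-\sum I_a)$, are $O(\alpha_n^2|M|^{-1/2})$. This gives the Poisson limit.

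\emph{Case 2: $|M|<1/p$.} Then $\lambda\le2C_1\log(1/p)$, so $p\lambda\to0$ and $pe^{o(\lambda)}\to0$. Fix $t$ and expand the $t$th factorial moment of $J$. For vertex-disjoint faces, the probability that some vertex of one face is adjacent to all vertices of another is $O(p)$. So, by \eqref{eq:void}, such tuples contribute $(1+o(1))\alpha_n^t$.

For the other tuples, build the union one face at a time. A face with $i\ge1$ vertices in earlier faces multiplies the expected number of configurations by at most $Ca_{k+1}/a_i\le Cp\,a_{k+1}$, instead of $C|M|a_{k+1}$. So these tuples contribute at most $pe^{o(\lambda)}\alpha_n^t=o(\alpha_n^t)$. The method of moments and Chebyshev's inequality give the two statements. \qed

\medskip
\noindent\textbf{Proof of Corollary \ref{cor:hit}.}
Fix $0<\ep\le\ep_k$. The radius at which $m_*\lambda=(1-\ep)\Lambda_n$ tends to zero. By Theorem \ref{thm:poisson} and its proof, there is an isolated $k$-face at this radius with high probability. By Theorem \ref{thm:main}, with high probability, at this and all larger radii up to $r_0$, the group $H_k$ is isomorphic to $H_k(\cM)$ exactly when there is no isolated $k$-face. This proves the equality of the two radii and the lower bound.

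For the upper bound, consider a face that is isolated at some radius in $[r,(1+\delta)r]$. It is a clique at radius $(1+\delta)r$ with no common neighbour at radius $r$. By (G4) and \eqref{eq:faces}, the expected number of these is at most $C\lambda^k\exp\{\Lambda_n-(m_k(\mu)-C\delta)\lambda\}$.

In the range $m_*\lambda\ge4\Lambda_n$, fix $\delta$ and $r_0$ so that $m_k(\mu)-C\delta\ge m_*/2$. The sum over consecutive intervals then tends to zero. In the range $(1+\ep)\Lambda_n\le m_*\lambda\le4\Lambda_n$ we have $r\to0$, and so $m_k(\mu)\to m_*$. Here we take $\delta$ small in terms of $\ep$. Boundedly many intervals cover this range, and each contributes $o(1)$. \qed

\subsection{Proofs of results in Section \ref{sec:preview}}\leavevmode

\medskip
\noindent\textbf{Proof of Theorem \ref{thm:coarse}.}
The hypothesis on $p$ gives $\Lambda_n=O(\log n)$ and $r_n\to0$. By Theorem \ref{thm:poisson}, $\alpha_n\to\infty$ in the first case and $\alpha_n\to0$ in the second, which gives the two limits. The last assertion then follows from Theorem \ref{thm:main}. \qed

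\medskip
\noindent\textbf{Proof of Proposition \ref{prop:hard}.}
The interval for $c$ is non-empty because $0.93^2m_1>1.06>\pi/3$. The expected number of isolated edges is $O(n^{1-p^2m_1c}\log n)=o(1)$.

Rescale by $1/r_n$, so that the intensity is $c\log n$. Choose $R\in(1/\sqrt3,0.6)$ with $\pi R^2c<1$. Place of order $n/\log n$ sites at mutual distance at least $4$. Around each site fix a regular hexagon of circumradius $0.8$. Call a site $x$ \emph{marked} if two conditions hold: the disc $D(x,R)$ contains no Poisson point, and the graph has a $6$-cycle whose vertices lie, in order, within distance $0.05$ of the corners of the hexagon. Sites are marked independently, each with probability at least $(p^6-o(1))\,n^{-\pi R^2c}$. So the number $N$ of marked sites tends to infinity in probability.

Suppose that a marked site $x$ lies in the convex hull of a face with at most three vertices. Then two of these vertices subtend an angle of at least $2\pi/3$ at $x$. Their distance exceeds $\sqrt3R>1$, which is impossible. Hence $\phi$ maps the $2$-skeleton into the torus punctured at the marked sites. It sends the $6$-cycles to simple loops around the punctures. If $N\ge1$, these loops generate a subgroup of rank $N-1$ in the first homology of the punctured torus. Therefore $\rank H_1(\cR_n(p,r_n))\ge N-1$. \qed

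\end{document}
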